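\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\card}{card}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}

\begin{document}
\title[Zero entropy is not countably generated]
{Zero entropy is not countably generated under \\[1mm]
joinings, time changes and compact extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Factors, joinings, Kakutani equivalence and compact extensions preserve entropy $0$. We prove that they do not produce all ergodic systems of entropy $0$ from the systems with pure point spectrum, even if countably many arbitrary systems of entropy $0$ are added. In fact, there is an infinite, strictly ergodic subshift of entropy $0$ that is disjoint from everything so obtained. In particular, it is disjoint from all joinings of rank one systems.
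\end{abstract}

\maketitle

\section{Introduction}\label{Introduction}

Systems with pure point spectrum are the simplest dynamical systems of entropy $0$. Many others arise from them by constructions that cannot create entropy. Compact extensions, factors and inverse limits lead to the distal systems \cite{Gl}. Time changes lead to the loosely Kronecker systems, which include all systems of finite rank \cite{Kat,ORW}. Joinings go further, since even a product of two rank one systems need not be loosely Kronecker \cite{ORW,KR}. These constructions can be applied repeatedly and in any order.

Does one reach every ergodic system of entropy $0$ in this way, possibly after adding countably many further building blocks? For positive entropy, the analogous statement is true. By a theorem of Smorodinsky and Thouvenot \cite{ST}, every ergodic system of positive entropy is a joining of three Bernoulli shifts. For entropy $0$, the answer is negative, as shown by the following \textbf{Theorem}:

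\medskip\noindent
\textit{Let $\cF$ be a countable family of ergodic systems of entropy\/ $0$. There is an infinite, strictly ergodic subshift of entropy\/ $0$ that is disjoint from every ergodic system obtained from $\cF$, and from the systems with pure point spectrum, by repeated use of factors, countable joinings, Kakutani equivalence and compact extensions.}

\medskip

This follows from Theorem~\ref{main}, where $\cF$ is replaced by the class of all systems below a prescribed subexponential growth rate.

\smallskip

The argument has four parts.
\begin{itemize}
\item[(i)] We let weighted finite automata compare a word with the contents of several fixed tapes. A random construction gives a subshift $X$ such that, if an automaton scores well on few words of $X$ at one scale, the same holds at all larger scales (Lemma~\ref{lem:dict}).
\item[(ii)] This property is uniform in the negative weights. Hence, an automaton gains almost nothing when it may break its rules at a high price (Lemma~\ref{lem:subst}).
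\item[(iii)] Each of the constructions can be imitated by automata that rarely break their rules. A process from any of the resulting systems can therefore be replaced by tapes from a short list (Theorem~\ref{thm:disp}).
\item[(iv)] Tapes from a short list do not correlate with $X$, which gives disjointness.
\end{itemize}

The closest earlier result concerns a question of Weiss, who asked for a system of entropy $0$ that has all others as factors. Serafin \cite{Ser} showed that there is none, and Veprev \cite{Vep} extended this to non-periodic amenable groups. The obstruction there is the growth of the number of orbit segments, as in the theory of slow entropy \cite{Fer,KT}. Such growth bounds cannot decide our question, because rank one systems already exceed every subexponential rate along a sequence of scales, compare \cite{Ad}. Likewise, a generic transformation is disjoint from any given one \cite{dJ}, but it has rank one and thus lies inside our class. Classes that are closed under joinings and factors are studied in \cite{KKLR}. We have not found our question in print in this generality, and we know of no earlier answer even for joinings of two loosely Kronecker systems.

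Several ingredients are classical. Propagating a matching estimate from blocks to their concatenations goes back to Feldman \cite{Fel}; see Rothstein \cite{Rot} for random concatenations. The selection of our words is the usual argument for list decoding of random codes \cite{El}. Automata with an auxiliary tape are used in \cite{BCH} to define independence of normal sequences. What is added here is the uniformity in (ii) and its use in (iii).

\smallskip

Section~\ref{Systems} fixes the class of systems, and Section~\ref{Automata} introduces the automata. The subshift is built in Section~\ref{Subshift}. Sections~\ref{Faults} and~\ref{Dispensable} contain parts (ii) and (iii), and the main theorem is proved in Section~\ref{Disjoint}. Section~\ref{Consequences} gives a consequence for individual sequences and states what remains open.

\section{Constructions that preserve entropy $0$}\label{Systems}

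A \emph{system} $(Y,\nu,T)$ is an ergodic, invertible, measure preserving transformation of a standard probability space. Finite spaces are allowed. Two systems are \emph{disjoint} if the product measure is their only joining \cite{Fur}. We refer to \cite{Gl} for background.

We consider the following constructions.
\begin{itemize}
\item[(C1)] Passing to a factor.
\item[(C2)] Forming an ergodic joining of at most countably many systems.
\item[(C3)] Inducing on a set of positive measure.
\item[(C4)] Building the tower under an integrable function with values in $\{1,2,\ldots\}$.
\item[(C5)] Forming an ergodic extension $(\omega,g)\mapsto(T\omega,\varphi(\omega)g)$, where $G$ is a compact metrisable group with its Haar measure and $\varphi\colon Y\to G$ is measurable.
\end{itemize}
Inverse limits are a special case of (C2), while (C3) and (C4) generate Kakutani equivalence. All five constructions preserve entropy $0$.

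Write $\N=\{0,1,2,\ldots\}$. All alphabets are finite. A \emph{process} on $Y$ is a random sequence $y=(P(T^t\omega))_{t\in\N}$, where $P$ is a measurable map from $Y$ to an alphabet. The word formed by its first $n$ letters is denoted by $y[0,n)$.

A \emph{rate} is a non-decreasing function $a$ on the positive integers with $\log(3n)\le a(n)$ and $a(n)=o(n)$. A system has \emph{growth at most $a$} if the following holds for each process $y$ on it, each $\ve>0$ and all large $n$. There is a set of at most $e^{a(n)}$ words of length $n$ such that, with probability at least $1-\ve$, the word $y[0,n)$ differs from one of them in at most $\ve n$ places.

\begin{definition}
For a rate $a$, let $\cC(a)$ be the smallest class of systems that contains all systems of growth at most $a$ and is closed under (C1)--(C5).
\end{definition}

\begin{lemma}\label{lem:rate}
For each countable family of systems of entropy\/ $0$, there is a rate $a$ such that all its members have growth at most $a$.
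\end{lemma}

\begin{proof}
For each member and each alphabet, choose a countable set of maps $P$ that is dense for convergence in measure. Fix one of the resulting processes $y$ and an integer $m\geq 1$. By the Shannon--McMillan theorem, $y[0,n)$ lies in a set of at most $e^{b(n)}$ words with probability at least $1-1/m$, where $b(n)=o(n)$. Only countably many functions $b$ occur, so a diagonal argument gives a rate that eventually exceeds each of them.

Finally, if two maps differ on a set of measure less than $\ve^2/2$, the corresponding words of length $n$ differ in more than $\ve n$ places with probability less than $\ve/2$. This extends the bound to all processes.
\end{proof}

\begin{ex}\label{examples}
Every $\cC(a)$ contains the one point system. By (C5), it contains the ergodic rotations of compact groups, and hence all systems with pure point spectrum. It then contains all distal systems \cite{Gl} and all loosely Kronecker systems, that is, the systems that are Kakutani equivalent to an irrational rotation \cite{Kat,ORW}. If $a(n)/\log n\to\infty$, it also contains all systems with polynomial slow entropy, such as the ergodic unipotent translations on homogeneous spaces \cite{KVW}.
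\end{ex}

\section{Tests and machines}\label{Automata}

An \emph{automaton} is given by a finite set of states, finitely many tape alphabets $\varSigma_1,\ldots,\varSigma_k$, an output alphabet and an integer $c\geq 1$, called its \emph{speed}. A \emph{move} is any quadruple $(q,u,b,q')$, where $q$ and $q'$ are states, $b$ is an output letter, and $u=(u_1,\ldots,u_k)$ consists of words $u_i$ over $\varSigma_i$ of length at most $c$, possibly empty. We say that the move goes from $q$ to $q'$, \emph{reads} $u$ and \emph{spells} $b$.

Let $\tau=(\tau_1,\ldots,\tau_k)$ be \emph{tapes}, with $\tau_i\in\varSigma_i^{\N}$. A \emph{path on $\tau$} is a finite or infinite sequence of moves, each starting in the state where the previous one ended, such that the successive words $u_i$ form an initial segment of $\tau_i$ for every $i$. The initial state is arbitrary. The path spells the word formed by its output letters. For $p\in\N^k$, we write $S^p\tau$ for the tapes with the first $p_i$ letters of $\tau_i$ removed.

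\smallskip

A \emph{test} $\varPhi$ is an automaton with output alphabet $\{\pm1\}$ in which each move has a weight in $\Z\cup\{-\infty\}$. For a word $x$ over $\{\pm1\}$, let $\varPhi(x;\tau)$ be the largest total weight of a path on $\tau$ that spells $x$.

The test has \emph{size at most $j$} if the number of states, the number of tapes, the cardinalities of the tape alphabets, the speed and all weights are at most $j$. It is important that this puts no restriction on the negative weights. For such a test, $\varPhi(x;\tau)\le j|x|$, and $\varPhi(x;\tau)$ only depends on the first $j|x|$ letters of each tape. Cutting an optimal path in two gives
\begin{equation}\label{split}
\varPhi(xx';\tau)\,\le\,\varPhi(x;\tau)+\varPhi(x';S^p\tau)
\quad\text{for some } p\in\{0,\ldots,j|x|\}^k .
\end{equation}

A \emph{machine} is an automaton in which some moves are declared \emph{regular}, subject to the following condition: for each state $q$ and all tapes $\sigma$, at most one regular move starts in $q$ and reads initial segments of $\sigma$. All other moves are \emph{faults}. The \emph{fault density} of an infinite path is the upper density of the faults among its moves.

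The \emph{copier} over $\varSigma$ is the machine with one state, one tape and speed $2$, whose regular moves read one letter of $\varSigma$ and spell the same letter.

\begin{lemma}\label{lem:copy}
Let $y,z\in\varSigma^{\N}$. In each of the following cases, the copier has a path on $z$ that spells $y$ and has fault density at most $\ve$.
\begin{itemize}
\item[(a)] The sequences $y$ and $z$ differ on a set of upper density at most $\ve$.
\item[(b)] The sequence $z$ arises from $y$ by deleting the letters in a set of upper density at most $\ve$.
\item[(c)] One has $y_t=z_{s_t}$, where $s_0<s_1<\ldots$ and $\limsup_t s_t/t\le 1+\ve$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), use one fault for each differing letter. In (b), spell each deleted letter by a fault that reads nothing. In (c), let $p_t$ be the number of letters read before move $t$, defined by $p_0=0$ and $p_{t+1}=\min\{p_t+2,s_t+1\}$. Then $p_t\le s_t$. If $p_t=s_t$, move $t$ is regular. Otherwise, it is a fault that reads two letters. The first $n$ moves thus contain $p_n-n\le s_n-n$ faults.
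\end{proof}

\section{A random subshift}\label{Subshift}

The rate $a$ is fixed from here on. We construct families $\cW_j$, for $j\geq 1$, each consisting of $K_j$ words over $\{\pm1\}$ of a common length $L_j$. Repeated words count as different members. For a test $\varPhi$ and $t\geq 0$, put
\[
n_j(\varPhi,t)\,:=\,\max_{\tau}\,\card\{w\in\cW_j:\varPhi(w;\tau)>tL_j\}.
\]
A \emph{local function} of size at most $j$ is a map $g\colon\{\pm1\}^r\to\Z$ with $r\le j$ and $|g|\le j$. For a word $w=w_0\ldots w_{n-1}$ and $y\in\{0,1\}^{\N}$, put
\[
A_g(w,y)\,:=\,\sum_{t=r-1}^{n-1}g(w_{t-r+1}\ldots w_t)\,y_t .
\]

\begin{lemma}\label{lem:dict}
The families $\cW_j$ can be chosen such that the following holds for all $j\geq1$.
\begin{itemize}
\item[(W1)] $64^j\,a(j^2L_j)\le\log K_j\le L_j/j$.
\item[(W2)] Each member of $\cW_{j+1}$ is a concatenation of members of $\cW_j$, with at most one extra letter between neighbours. Each member of $\cW_j$ is used in it at least once and at most $2L_{j+1}/(K_jL_j)$ times.
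\item[(W3)] For each local function $g$ of size at most $j$, there is a number $m_j(g)$ such that, for each $y\in\{0,1\}^{\N}$, the inequality
\[
\Bigl|A_g(w,y)-m_j(g)\sum_{t<L_{j+1}}y_t\Bigr|\,\le\,\frac{L_{j+1}}{j}
\]
fails for at most $L_{j+1}^2$ members $w$ of $\cW_{j+1}$. For $y\equiv1$, it fails for none.
\item[(W4)] If $\varPhi$ has size at most $j$, $t\geq0$ and $n_j(\varPhi,t)\le\sqrt{K_j}$, then $n_{j+1}(\varPhi,t+2^{-j})\le L_{j+1}^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cW_1$ consist of all words of length $L_1$, where $L_1$ is large enough for (W1). Suppose that $\cW_j$ is given and satisfies (W1). Write $K=K_j$ and $L=L_j$, and let $L'$ be a large integer, which will become $L_{j+1}$. An event is called \emph{rare} if its probability is at most $e^{-\gamma L'}$ for all large $L'$, where $\gamma>0$ and the threshold for $L'$ depend only on $j$ and $\cW_j$.

\smallskip

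\textit{Step 1: A random word.} Concatenate independent, uniformly chosen members $w^{(1)},w^{(2)},\ldots$ of $\cW_j$, and insert the extra letter $+1$ after each of them independently with probability $1/2$. The result is read off from a finite Markov chain, whose state is either a member together with a position in it, or the extra letter. This chain is irreducible, and it is aperiodic because it has cycles of lengths $L$ and $L+1$.

Let $w$ consist of the first $L'$ letters, and let $E$ be the event that $w$ ends with the last letter of some $w^{(i)}$. The probability of $E$ tends to $1/(L+\frac12)$. Rare events thus remain rare after conditioning on $E$.

\smallskip

\textit{Step 2: Averages.} Let $F_t$ be a fixed function of $r$ consecutive states of the chain, ending at time $t$, and let $m$ be its stationary mean. For each $\ve>0$, the probability of
\[
\Bigl|\sum_{t=r-1}^{L'-1}(F_t-m)\,y_t\Bigr|\,>\,\ve L'
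\]
is exponentially small in $L'$, uniformly in $y\in\{0,1\}^{\N}$. Indeed, by passing to the chain of $r$-tuples, we may assume $r=1$. Cut the sum into segments of length $\ell$. As the chain converges exponentially fast, the conditional expectation of a segment, given the past, is bounded by a constant that depends neither on $\ell$ nor on $y$. Fix $\ell$ so large that this constant is below $\ve\ell/3$, and apply Azuma's inequality \cite{Az}.

Let $m_j(g)$ be the stationary mean of $g$. For fixed $g$ and $y$, it is then rare that $w$ violates the inequality in (W3). The first position of a given member has stationary probability $1/(K(L+\frac12))$. So it is also rare that the number of uses of some member lies outside the bounds in (W2).

\smallskip

\textit{Step 3: Tests.} Fix tapes $\tau$, a test $\varPhi$ of size at most $j$, and $t\geq0$ with $n_j(\varPhi,t)\le\sqrt K$. Suppose that $E$ occurs and that
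\begin{equation}\label{high}
\varPhi(w;\tau)\,>\,(t+2^{-j})L' .
\end{equation}
The word $w$ consists of $n$ members and fewer than $n$ extra letters, where $n\le M:=\lfloor L'/L\rfloor$. By \eqref{split}, there are vectors $p_1=0,p_2,\ldots,p_n$, with increments in $\{0,\ldots,j(L+1)\}^k$, such that
\[
\varPhi(w;\tau)\,\le\,jn+\sum_{i=1}^{n}\varPhi(w^{(i)};S^{p_i}\tau).
\]
Let $I$ be the set of those $i$ for which the summand exceeds $tL$. The right hand side is at most $jL'/L+tL'+jL\card(I)$. By (W1), we have $j/L\le2^{-j-1}$. Therefore, \eqref{high} implies
\[
\card(I)\,\geq\,\frac{2^{-j-1}L'}{jL}\,\geq\,4^{-j}M .
\]
Extend $p_1,\ldots,p_n$ to a sequence of length $M$ by repeating $p_n$. There are at most $(3jL)^{jM}$ such sequences, and at most $2^M$ sets $I$. For a fixed sequence, the events $\varPhi(w^{(i)};S^{p_i}\tau)>tL$ are independent, and each has probability at most $K^{-1/2}$. The probability that both $E$ and \eqref{high} occur is thus at most
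\[
\bigl(2\,(3jL)^j\,K^{-4^{-j}/2}\bigr)^M\,\le\,e^{-M},
\]
because (W1) gives $\frac12\,4^{-j}\log K\geq\frac12\,16^j\log(3jL)\geq(j+2)\log(3jL)$. This event is rare as well.

\smallskip

\textit{Step 4: Selection.} Choose $0<\theta\le1/(j+1)$ such that, for large $L'$, each of the above events has conditional probability at most $e^{-2\theta L'}$ given $E$. Let $\cW_{j+1}$ consist of $K_{j+1}=\lfloor e^{\theta L'}\rfloor$ independent samples of $w$, conditioned on $E$. Since $a(n)=o(n)$, property (W1) holds at level $j+1$ for large $L'$. With probability tending to $1$, all samples satisfy (W2), and also the inequality in (W3) for $y\equiv1$.

For any single one of our events, the probability that it occurs for more than $(L')^2$ samples is at most
\begin{equation}\label{list}
\bigl(K_{j+1}\,e^{-2\theta L'}\bigr)^{(L')^2}\,\le\,e^{-\theta(L')^3}.
\end{equation}
It remains to count the events. For (W3), there are $O(2^{L'})$ of them. For (W4), it suffices to consider the least $t\geq0$ with $n_j(\varPhi,t)\le\sqrt K$. We may also replace all weights below $-jL'$ by $-\infty$, since a path of length at most $L'$ that uses such a weight has negative total weight. Up to the names of states and letters, this leaves a number of tests that is polynomial in $L'$. For each of them, only the first $jL'$ letters of the tapes matter. Altogether, there are $e^{O(L')}$ events. By \eqref{list}, properties (W3) and (W4) hold with probability tending to $1$, so a suitable choice exists.
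\end{proof}

Let $X\subset\{\pm1\}^{\Z}$ be the subshift of all sequences each of whose finite subwords occurs in a member of some $\cW_j$. By (W2) and compactness, every $x\in X$ is, for each $j$, a concatenation of members of $\cW_j$ with at most one extra letter between neighbours. We view a local function $g$ as the function $x\mapsto g(x_{-r+1}\ldots x_0)$ on $X$.

\begin{lemma}\label{lem:X}
The subshift $X$ has more than one point, is strictly ergodic and has topological entropy\/ $0$. Its invariant measure $\mu$ satisfies $m_j(g)\to\mu(g)$ for each local function $g$.
\end{lemma}

\begin{proof}
Each member of $\cW_j$ occurs in each member of $\cW_{j+1}$. Hence $X$ is minimal, and both letters occur in it. The above decomposition bounds the entropy by $\log(2K_j)/L_j$, which tends to $0$ by (W1).

By (W3) with $y\equiv1$, all limit points of the ergodic averages of $g$, at all points of $X$, lie within $o(1)$ of $m_j(g)$ as $j\to\infty$. So these averages converge everywhere to the same constant $\lim_j m_j(g)$. This gives unique ergodicity and the last claim.
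\end{proof}

\section{The value of a test and rare faults}\label{Faults}

We define the \emph{value} of a test by
\[
\lambda(\varPhi)\,:=\,\inf\bigl\{t\geq0:n_j(\varPhi,t)\le\sqrt{K_j}\text{ for infinitely many }j\bigr\}.
\]
It is finite, as the weights are bounded above. By (W1), we have $L_j^2=o(\sqrt{K_j})$ and $L_j^2\le\sqrt{K_j}$, so (W4) can be iterated. For a test of size at most $j$, this gives
\begin{equation}\label{iterate}
n_j(\varPhi,t)\le\sqrt{K_j}\quad\Longrightarrow\quad
n_i(\varPhi,t+2^{1-j})\le L_i^2\ \text{ for all }i>j .
\end{equation}
In particular,
\begin{equation}\label{eventually}
t>\lambda(\varPhi)\quad\Longrightarrow\quad n_j(\varPhi,t)\le L_j^2\ \text{ for all large }j .
\end{equation}

A \emph{short list} is a sequence $(\cS_N)$ of finite sets of tuples of tapes such that $\log\card(\cS_N)\le C\,a(CN)$ for some integer $C$ and all large $N$. A product of finitely many short lists is a short list. The value controls a test even when the tapes may be picked from a short list after seeing the word.

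\begin{lemma}\label{lem:measure}
Let $\varPsi$ be a test, $(\cS_N)$ a short list for its tapes, and $t>\lambda(\varPsi)$. Then, along $N=jL_j$,
\[
\mu\bigl\{x\in X:\varPsi(x[0,N);\sigma)>tN\text{ for some }\sigma\in\cS_N\bigr\}\,\longrightarrow\,0 .
\]
\end{lemma}

\begin{proof}
Let $\varPsi$ have size at most $s$, and fix $t'$ with $\lambda(\varPsi)<t'<t$. Let $B_j$ be the set of $w\in\cW_j$ with $\varPsi(w;S^p\sigma)>t'L_j$ for some $\sigma\in\cS_N$ and some $p$ with entries at most $sN$. For large $j$, \eqref{eventually} gives
\[
\card(B_j)\,\le\,\card(\cS_N)\,(sN+1)^s\,L_j^2\,=\,\exp O\bigl(a(j^2L_j)\bigr).
\]

Fix a point of $X$. Decompose it into members of $\cW_{j+1}$, and decompose these into members of $\cW_j$ as in (W2). In any window of length $N$, all but at most $2L_j+j+1=o(N)$ letters belong to members of $\cW_j$ that lie completely in the window. By \eqref{split}, for large $j$, a window that scores more than $tN$ with some $\sigma\in\cS_N$ must contain a member from $B_j$.

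By (W2), the starting positions of such members have upper density at most $2\card(B_j)/(K_jL_j)$. By unique ergodicity, the measure in question is at most $2j\card(B_j)/K_j$. This tends to $0$ by (W1).
\end{proof}

The next lemma allows us to feed one tape of a test with the output of a machine. Faults are permitted, and each costs only a bounded amount.

\begin{lemma}\label{lem:subst}
Let $\varPhi(x;y,\tau)$ be a test of speed $c$, with a distinguished tape $y$ over $\varSigma$ and further tapes $\tau$. Let $R$ be a machine with tapes $\sigma$ and output alphabet $\varSigma$, and let $\eta>0$. Then, there are a test $\varPsi(x;\sigma,\tau)$ with $\lambda(\varPsi)\le\lambda(\varPhi)+\eta$ and a constant $B$ such that
\[
\varPhi(x;y,\tau)\,\le\,\varPsi(x;\sigma,\tau)+BF
\]
whenever $y[0,c|x|)$ is spelt by a path of $R$ on $\sigma$ with at most $F$ faults.
\end{lemma}

\begin{proof}
We first build a test $\varTheta$ that does not permit faults. Its states are the pairs $(q,p)$ of a state of $\varPhi$ and a state of $R$, and its speed is the product of the two speeds. Consider the move from $(q,p)$ to $(q',p')$ that spells $b$ and reads $u$ from $\sigma$ and $v$ from $\tau$. Its weight is the largest weight of a move $(q,(z,v),b,q')$ of $\varPhi$ for which some sequence of regular moves of $R$ leads from $p$ to $p'$, reads exactly $u$ and spells $z$. The empty sequence is allowed when $p=p'$. If there is no such move, the weight is $-\infty$.

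For each state $p$, there is a unique maximal path of $R$ on $\sigma$ that starts in $p$ and has no faults. Let $R_p(\sigma)$ be what it spells, extended arbitrarily to an infinite sequence if necessary. Then
\[
\varTheta(x;\sigma,\tau)\,\le\,\max_p\,\varPhi(x;R_p(\sigma),\tau).
\]
Thus, $n_j(\varTheta,t)$ is at most a constant multiple of $n_j(\varPhi,t)$. With $t=\lambda(\varPhi)+\eta/2$, it follows from \eqref{eventually} that $n_j(\varTheta,t)\le\sqrt{K_j}$ for all large $j$. Fix such a $j$ for which $\varPhi$ and $\varTheta$ have size at most $j$ and $2^{1-j}\le\eta/2$.

Let $\varPsi$ arise from $\varTheta$ by raising every weight below $-jL_j$, including $-\infty$, to $-jL_j$. This test still has size at most $j$. A path of length $L_j$ that uses a raised weight has negative total weight, so $n_j(\varPsi,t)=n_j(\varTheta,t)$. Now, \eqref{iterate} gives $\lambda(\varPsi)\le t+2^{1-j}\le\lambda(\varPhi)+\eta$.

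Finally, take an optimal path of $\varPhi$ on $(y,\tau)$ that spells $x$. Its moves read consecutive pieces of $y[0,c|x|)$. Cut the given path of $R$ into the corresponding pieces. Together, these define a path of $\varPsi$ on $(\sigma,\tau)$ that spells $x$. A move whose piece contains no fault has at least its former weight. There are at most $F$ other moves, and each of them loses at most $B:=j+jL_j$.
\end{proof}

\section{Dispensable systems}\label{Dispensable}

The following property is the one that survives all five constructions. The random sequences in it need not be stationary.

\begin{definition}\label{def:disp}
A random sequence $y\in\varSigma^{\N}$ is \emph{dispensable} if, for each test $\varPhi(x;y,\tau)$ with a distinguished tape over $\varSigma$ and each $\eta>0$, there are a test $\varPsi(x;\sigma,\tau)$ and a short list $(\cS_N)$ for the new tapes $\sigma$ with the following properties. One has $\lambda(\varPsi)\le\lambda(\varPhi)+\eta$. Moreover, for all large $N$, with probability at least $1-\eta$, some $\sigma\in\cS_N$ satisfies
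\[
\varPhi(x;y,\tau)\,\le\,\varPsi(x;\sigma,\tau)+\eta N
\quad\text{for all }x\in\{\pm1\}^N\text{ and all }\tau .
\]
A system is \emph{dispensable} if all processes on it are dispensable.
\end{definition}

The property only depends on the law of $y$. As $\eta$ is arbitrary, it passes to every law that is absolutely continuous with respect to the law of $y$.

\begin{lemma}\label{lem:closure}
Let $y\in\varSigma^{\N}$ be a random sequence. Suppose that, for each $\ve>0$, there is a machine $R$ with the following property. For each $\delta>0$, there are dispensable sequences $\sigma^1,\ldots,\sigma^l$ and a random sequence $z\in\varSigma^{\N}$, all on the same probability space as $y$, such that almost surely
\begin{itemize}
\item[(a)] a path of $R$ on $(\sigma^1,\ldots,\sigma^l)$ spells $z$ with fault density at most $\delta$, and
\item[(b)] a path of the copier on $z$ spells $y$ with fault density at most $\ve$,
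\end{itemize}
where both paths are chosen measurably. Then, $y$ is dispensable.
\end{lemma}

\begin{proof}
Let $\varPhi$, of speed $c$, and $\eta>0$ be given. Lemma~\ref{lem:subst} for $\varPhi$ and the copier gives a test $\varPhi_1$, of speed $c_1$ say, and a constant $B_1$. Choose $\ve$ with $2\ve cB_1\le\eta$, and let $R$ be the corresponding machine. Lemma~\ref{lem:subst} for $\varPhi_1$ and $R$ gives a test $\varPhi_2$ and a constant $B_2$, with $\lambda(\varPhi_2)\le\lambda(\varPhi)+2\eta$. Only now choose $\delta$ with $2\delta c_1B_2\le\eta$, and take the corresponding sequences.

For large $N$, with probability at least $1-\eta$, the path in (b) has at most $2\ve cN$ faults among its first $cN$ moves, and the path in (a) has at most $2\delta c_1N$ faults among its first $c_1N$ moves. In this case, for all $x\in\{\pm1\}^N$ and all $\tau$,
\[
\varPhi(x;y,\tau)\,\le\,\varPhi_1(x;z,\tau)+\eta N
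\,\le\,\varPhi_2(x;\sigma^1,\ldots,\sigma^l,\tau)+2\eta N .
\]
Apply Definition~\ref{def:disp} to the tapes $\sigma^1,\ldots,\sigma^l$ in turn, each time with $\eta/l$. No independence is needed, because the inequality in the definition holds for all contents of the other tapes. The final test and the product of the $l$ short lists have the required properties, with $3\eta$ in place of $\eta$.
\end{proof}

Taking $z=y$, we see in particular that a sequence spelt without faults by a machine on dispensable tapes is dispensable.

\begin{lemma}\label{lem:generate}
Suppose that the $\sigma$-algebra of a system is generated by a family of maps to alphabets whose processes are dispensable. Then, the system is dispensable.
\end{lemma}

\begin{proof}
Let $y$ be the process of a map $P$, and let $\ve>0$. Outside a set of measure at most $\ve$, the map $P$ agrees with a function of finitely many maps from the family. The process $z$ of this function is spelt without faults by a machine with one state, which reads one letter of each of the finitely many processes per move. By the ergodic theorem and Lemma~\ref{lem:copy}(a), Lemma~\ref{lem:closure} applies.
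\end{proof}

\begin{theorem}\label{thm:disp}
Every system in $\cC(a)$ is dispensable.
\end{theorem}

\begin{proof}
First, let $y$ be a process on a system of growth at most $a$. Given $\varPhi$ of speed $c$ and $\eta>0$, take $\varPsi$ and $B$ from Lemma~\ref{lem:subst} for the copier. Choose $\ve\le\eta$ with $\ve cB\le\eta$. Let $\cS_N$ consist of the at most $e^{a(cN)}$ words of length $cN$ from the definition of growth, each extended to a tape. With probability at least $1-\ve$, the copier spells $y[0,cN)$ on one of these tapes with at most $\ve cN$ faults. Hence $y$ is dispensable.

It remains to treat the five constructions. The case (C1) is clear, and (C2) follows from Lemma~\ref{lem:generate}. In the other cases, let $(Y,\nu,T)$ be dispensable.

\smallskip

(C3): Let $\nu(A)>0$, and let $y$ be the process of $P\colon A\to\varSigma$ under the induced transformation. Let $A_m$ consist of $A$ and of all points whose last visit to $A$ lies a positive multiple of $m$ steps in the past. The return times to $A_m$ are at most $m$, and $\nu(A_m\setminus A)\le1/m$. Extend $P$ by a fixed letter of $\varSigma$ on $A_m\setminus A$, and by a new letter $*$ outside $A_m$. The resulting process $\sigma$ on $Y$ remains dispensable after conditioning on $A$.

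Let $z$ arise from $\sigma$ by erasing all letters $*$. It is spelt without faults by the machine whose regular moves read $*^ib$, with $0\le i<m$ and $b\in\varSigma$, and spell $b$. Moreover, $y_t=z_{s_t}$, where $s_t/t\to\nu(A_m)/\nu(A)$ by the ergodic theorem. For large $m$, this limit is at most $1+\ve$. So Lemmas~\ref{lem:copy}(c) and~\ref{lem:closure} apply.

\smallskip

(C4): Let $y$ be a process on the tower under a function $h$. Given $\ve$, choose $m$ such that the lowest $m$ levels carry measure at least $1-\ve$. Let $z$ arise from $y$ by deleting the letters that come from the higher levels. Lemma~\ref{lem:copy}(b) applies to $y$ and $z$.

For $\omega\in Y$, let $W(\omega)$ be the word of length $\min\{h(\omega),m\}$ that is seen along the lower part of the column over $\omega$. For a starting point in this column, put $\sigma_t=W(T^{t+1}\omega)$. The law of $\omega$ is absolutely continuous with respect to $\nu$, so $\sigma$ is dispensable. Consider the machine whose states are the words over $\varSigma$ of length at most $m$. In a non-empty state $bu$, it reads nothing, spells $b$ and goes to $u$. In the empty state, it reads one tape letter, which is a word $bu$, spells $b$ and goes to $u$. With a suitable initial state, it spells $z$ on $\sigma$ without faults. Again, Lemma~\ref{lem:closure} applies.

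\smallskip

(C5): Equip $G$ with a bi-invariant metric, and write $(T^t\omega,g_t)$ for an orbit of the extension. The Borel sets of $G$ are generated by the maps $f$ from $G$ to alphabets that are continuous almost everywhere. By Lemma~\ref{lem:generate}, it suffices to show that $y_t=f(g_t)$ is dispensable for each such $f$.

Given $\ve$, choose $\rho>0$ such that $f$ is constant on the closed ball of radius $2\rho$ around $g$ for all $g$ outside a set of Haar measure at most $\ve$. Choose a finite set $D\subset G$ and a Borel map $\pi\colon G\to D$ that moves each point by at most $\rho$. Let $R$ be the machine with state set $D$ whose regular moves stay in a state $d$, read one letter $e\in D$ and spell $f(ed)$.

Given $\delta$, fix an integer $n\geq1/\delta$. With $s=n\lfloor t/n\rfloor$, put
\[
\sigma_t=\pi(g_tg_s^{-1})\quad\text{and}\quad z_t=f\bigl(\sigma_t\,\pi(g_s)\bigr).
\]
The tuple $(\pi(g_tg_{t-i}^{-1}))_{0\le i<n}$ is a function of $T^t\omega$ and thus defines a dispensable process. A machine that counts modulo $n$ extracts $\sigma$ from it without faults, so $\sigma$ is dispensable.

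The machine $R$ spells $z$ on $\sigma$ with faults only at the multiples of $n$, where its state is reset. Since $\sigma_t\,\pi(g_s)$ lies within $2\rho$ of $g_t$, the ergodic theorem shows that $y$ and $z$ differ on a set of upper density at most $\ve$. Note that $R$ does not depend on $\delta$. Lemmas~\ref{lem:copy}(a) and~\ref{lem:closure} finish the proof.
\end{proof}

\section{Disjointness and entropy $0$}\label{Disjoint}

It remains to apply Theorem~\ref{thm:disp} to the test that measures a correlation.

\begin{theorem}\label{main}
For each rate $a$, there is an infinite, strictly ergodic subshift $X\subset\{\pm1\}^{\Z}$ of topological entropy\/ $0$ that is disjoint from every system in $\cC(a)$.
\end{theorem}

\begin{proof}
Let $X$ and $\mu$ be as in Lemma~\ref{lem:X}. Suppose that $\kappa$ is a joining of $X$ with a system $(Y,\nu,T)$ in $\cC(a)$, and that $\kappa\neq\mu\times\nu$. Then, there are the indicator function $f$ of a cylinder set and a measurable set $A\subset Y$ with $\int(f-\mu(f))\,1_A\,\mathrm{d}\kappa\neq0$. By invariance, we may assume that $f$ depends on the coordinates $x_{-r+1},\ldots,x_0$. Approximating $\mu(f)$ by rational numbers, we find integers $u,v$ such that the local function $g=uf+v$ satisfies
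\begin{equation}\label{corr}
\int g(x)\,1_A(\omega)\,\mathrm{d}\kappa(x,\omega)\,>\,|\mu(g)| .
\end{equation}

Let $\varPhi$ be the test of speed $1$, with one tape over $\{0,1\}$, whose states are the words in $\{\pm1\}^{r-1}$. The move that starts in $q$, reads one letter $e$, spells $b$ and ends in the last $r-1$ letters of $qb$ has weight $g(qb)\,e$. All other moves have weight $-\infty$. Then, $\varPhi(w;y)=A_g(w,y)+O(1)$, uniformly in $w$ and $y$. By (W3) and Lemma~\ref{lem:X}, we obtain $\lambda(\varPhi)\le|\mu(g)|$.

By Theorem~\ref{thm:disp}, the process $y_t=1_A(T^t\omega)$ is dispensable. Given $\eta>0$, take $\varPsi$ and $(\cS_N)$ from Definition~\ref{def:disp}, and apply Lemma~\ref{lem:measure} with $t=|\mu(g)|+2\eta$. For $N=jL_j$ with $j$ large, the inequalities
\[
\sum_{t<N}g(x_{t-r+1}\ldots x_t)\,y_t\,\le\,\varPhi(x[0,N);y)
\,\le\,\max_{\sigma\in\cS_N}\varPsi(x[0,N);\sigma)+\eta N
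\,\le\,\bigl(|\mu(g)|+3\eta\bigr)N
\]
hold on a set of $\kappa$-measure at least $1-2\eta$. Integration gives
\[
\int g\,1_A\,\mathrm{d}\kappa\,\le\,|\mu(g)|+3\eta+2\eta\max|g| .
\]
For small $\eta$, this contradicts \eqref{corr}. So $X$ is disjoint from every system in $\cC(a)$.

Finally, $X$ is minimal and has more than one point, so it is not disjoint from itself. As all finite systems belong to $\cC(a)$, it must be infinite.
\end{proof}

By Lemma~\ref{lem:rate} and Example~\ref{examples}, Theorem~\ref{main} implies the theorem of the introduction.

\begin{remark}
(a) The subshift $X$ is weakly mixing, since it is disjoint from all rotations. No non-trivial factor of $X$ belongs to $\cC(a)$, and neither does any system that is Kakutani equivalent to $X$. \\
(b) The dependence of $X$ on $a$ cannot be avoided. By Lemma~\ref{lem:rate}, the union of the classes $\cC(a)$ is the class of all systems of entropy $0$.
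\end{remark}

\section{Deterministic sequences}\label{Consequences}

Let us say that a sequence is \emph{observed in $\cC(a)$} if it has the form $(F(T^n\omega))_{n\in\N}$. Here, $T$ is a homeomorphism of a compact metric space, $F$ is a continuous function on it, and $\omega$ is generic for an ergodic measure that defines a system in $\cC(a)$.

\begin{coro}\label{cor:sequences}
Let $X$ be as in Theorem~\ref{main}, let $x\in X$ be arbitrary, and put $m=\int x_0\,\mathrm{d}\mu$. If the sequences $y^1,\ldots,y^k$ are observed in $\cC(a)$, then
\[
\lim_{N\to\infty}\frac1N\sum_{n<N}(x_n-m)\,y^1_n\cdots y^k_n\,=\,0 .
\]
\end{coro}

\begin{proof}
Every limit point of the empirical measures along the joint orbit is a joining of $X$ and the $k$ systems. As these are ergodic, almost every ergodic component is again a joining of them. Its projection to the last $k$ coordinates lies in $\cC(a)$ by (C2). By Theorem~\ref{main}, it is independent of the first coordinate. Hence, every limit point of the averages is $0$.
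\end{proof}

The sequence $(x_n-m)$ itself has entropy $0$ and mean square $1-m^2>0$. So a bounded sequence can be orthogonal to all finite products of sequences observed in $\cC(a)$ without being orthogonal to all sequences of entropy $0$. The latter property is the one that Sarnak's conjecture asserts for the M\"obius function, see \cite{KKLR}.

\begin{remark}
Singular spectrum, finite spectral multiplicity and rigidity also force entropy $0$. Our proof does not allow the class of all such systems as building blocks, and we do not know whether they generate every system of entropy $0$ under (C1)--(C5). In particular, we do not settle whether some system of entropy $0$ fails to induce a system with singular spectrum, compare \cite{AR}.
\end{remark}

\end{document}
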